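\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Leaves}{\mathscr{L}}
\newcommand{\XXX}{\mathbb{X}}
\newcommand{\YYY}{\mathbb{Y}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\conc}{{}^\frown}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\DeclareMathOperator{\rk}{rk}

\title{Fixed points, category, and graph colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

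\begin{document}

\begin{abstract}
We give a short proof of the weak dichotomy theorem of Greenberg, Lecomte,
Turetsky and Zelen\'y for countable $\bSigma^0_\alpha$ colourings. Forcing and
untagging are replaced by the construction of one self-referential point. The
same method shows the non-colourability of their two other families of graphs.
\end{abstract}

\maketitle

\section{Introduction}

The failure of countable Borel colourability has a single cause, identified by
the \emph{$\mathbb{G}_0$ dichotomy}:

\begin{theorem}[Kechris, Solecki, Todor\v{c}evi\'c \cite{KST}]
Some Borel directed graph $\mathbb{G}_0$ on $2^\Nat$ has the following
property. An analytic directed graph on a Polish space has no countable Borel
colouring if and only if $\mathbb{G}_0$ maps to it by a continuous
homomorphism.
\end{theorem}

Lecomte and Zelen\'y conjectured that each level of the Borel hierarchy has an
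obstruction of this kind, and confirmed this for the first three levels.

\begin{theorem}[Lecomte, Zelen\'y \cite{LZ1}]
For $1\le\alpha\le 3$, some analytic directed graph $A_\alpha$ on a
zero-dimensional Polish space has the following property. An analytic directed
graph on a Polish space (zero-dimensional when $\alpha=1$) has no countable
$\bSigma^0_\alpha$ colouring if and only if $A_\alpha$ maps to it by a
continuous homomorphism.
\end{theorem}

Greenberg, Lecomte, Turetsky and Zelen\'y \cite{GLTZ} recently found a
substitute that holds at every level. They define a graph $K_\alpha$ which is
such an obstruction, provided that continuity refers to the topologies
generated by the $\Sigma^0_\alpha(\Delta^1_1)$ sets. The purpose of this paper
is to give a short proof of this \emph{weak dichotomy}
\cite[Theorem~3.2]{GLTZ}, which is Theorem~\ref{thm:dichotomy} below.

The difficulty lies in showing that $K_\alpha$ itself has no countable
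$\bSigma^0_\alpha$ colouring. In \cite{GLTZ} this is done by forcing with
labelled trees, using an ``untagging'' lemma in the style of Steel. The closest
earlier work is \cite{LZ2}, where other non-colourable graphs are built from
topologies due to M\'atrai \cite{Matrai}. Both arguments refine the topology of
the space, and then transfer the largeness of a $\bSigma^0_\alpha$ set from a
nowhere dense set to an open one.

We diagonalise instead. The vertices of $K_\alpha$ are pairs $(x,y)$. The point
$x$ encodes a sequence of $\bPi^0_{<\alpha}$ bits, and an edge changes $y$ at
the position of the first bit which is~$1$. Given a colouring, we build an $x$
whose $n$th bit says: ``over this very $x$, the $i$th colour is comeagre in the
cylinder $[s]$'', where $n\ge|s|$ is an index for $(i,s)$. By the Baire
category theorem, one of these statements is true. The first true one yields a
monochromatic edge.

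The ingredients are classical, and what we contribute is their combination. Our
fixed point lemma is a boldface form of Kleene's recursion theorem. It is akin
to the use, in Wadge theory, of Banach's fixed point theorem for reductions
that are contractions (see for example \cite{MottoRos}). The complexity of the
category quantifier is a theorem of Montgomery \cite[22.D]{Kechris}, which is
also used in \cite{LZ2}. Finding an edge in a comeagre set by changing one bit
is the standard argument for $\mathbb{G}_0$.

In Section~\ref{sec:tools} we prove these facts. In Section~\ref{sec:dichotomy}
we prove that $K_\alpha$ is not colourable, and derive the dichotomy. The
derivation follows \cite{GLTZ}, and like that paper it quotes an
effectivisation theorem from \cite{LZ1}. No result of \cite{GLTZ} is used for
the dichotomy. Section~\ref{sec:coding} is a supplement: one further argument
replaces the two more elaborate notions of forcing used in \cite{GLTZ} for the
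graphs $L_\alpha$ and $H_\alpha$. We do not reprove the minimality of $H_3$
\cite[Theorem~6.1]{GLTZ}, whose proof does not involve untagging. We end with a
question in Section~\ref{sec:questions}.

\section{Fixed points and category}\label{sec:tools}

\subsection{The space}

Fix a computable ordinal $\alpha\ge1$. Computability matters only for the
lightface notions in Section~\ref{sec:dichotomy}, and by relativising we can
treat any countable $\alpha\ge 1$.

A set of vertices of a directed graph is \emph{independent} if no edge has both
ends in it. A \emph{countable $\bSigma^0_\alpha$ colouring} is a partition of
the vertices into countably many independent $\bSigma^0_\alpha$ sets. In copies
of Cantor space, $\bPi^0_0$ means clopen; so for all $\beta\ge1$, each
$\bSigma^0_\beta$ set is a countable union of $\bPi^0_{<\beta}$ sets. We will
use the \emph{reduction property} \cite[22.16]{Kechris}: in a Polish space
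(zero-dimensional if $\beta=1$), any sequence of $\bSigma^0_\beta$ sets can be
shrunk to a disjoint sequence of $\bSigma^0_\beta$ sets with the same union.

We recall the setting of \cite{GLTZ}. For limit $\delta\le\alpha$ fix,
uniformly computably, an increasing sequence $(\delta_k)$ cofinal in $\delta$.
The tree $T_\alpha\subseteq\Nat^{<\w}$ is generated from a root of rank
$\alpha$ as follows. Nodes of rank $0$ are leaves. Any other node $\s$ has
children $\s\conc k$ for all $k\in\Nat$, with $\rk(\s\conc k)=\beta$ if
$\rk(\s)=\beta+1$, and $\rk(\s\conc k)=\delta_k$ if $\rk(\s)$ is a limit
$\delta$. Thus, if $\gamma<\rk(\s)$, then all but finitely many children of
$\s$ have rank at least $\gamma$.

Let $\Leaves_\alpha$ be the set of leaves. Each $x\in2^{\Leaves_\alpha}$
extends uniquely to a labelling $T^x\colon T_\alpha\to\{0,1\}$ such that for
every non-leaf $\s$,
\begin{equation}\label{eq:label}
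  T^x(\s)=0\iff(\exists k)\ T^x(\s\conc k)=1 .
\end{equation}
By effective transfinite recursion, the set $\{x: T^x(\s)=0\}$ is
$\Sigma^0_{\rk(\s)}$ (clopen, if $\s$ is a leaf). We write $T^x(m)$ and
$T^x(m,k)$ for the labels of $\seq{m}$ and $\seq{m,k}$. Let $n^x$ be the least
$n$ with $T^x(n)=1$, and let $n^x=\w$ if there is none. Finally, let
\[
  \XXX_\alpha=2^{\Leaves_\alpha}\times2^\Nat,
\]
where elements of $2^\Nat$ are also viewed as subsets of $\Nat$.

\subsection{The fixed point lemma}

Fix an ordering of $\Leaves_\alpha$ of type $\w$.

\begin{definition}
A set $P\subseteq2^{\Leaves_\alpha}$ \emph{fits} a node $\s\in T_\alpha$ if
either
\begin{itemize}
  \item $\s$ is not a leaf, and $P$ is $\bPi^0_{\rk(\s)}$; or
  \item $\s$ is a leaf, and whether $x\in P$ depends only on the values of $x$
  at the leaves that precede $\s$.
\end{itemize}
\end{definition}

If $\s$ is not a leaf, then any $\bPi^0_{<\rk(\s)}$ set fits all but finitely
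many children of $\s$. When $\rk(\s)=1$, this is because a clopen set depends
on finitely many coordinates. When $\rk(\s)>1$, it follows from the observation
above about the ranks of children.

Hence, countably many $\bPi^0_{<\rk(\s)}$ sets $Q_j$ can be \emph{distributed}
among the children of $\s$. By this we mean that we choose distinct numbers
$k_j$ such that $Q_j$ fits $\s\conc k_j$, assign $Q_j$ to $\s\conc k_j$, and
assign the empty set (which fits every node) to the other children. Each $k_j$
can be taken from an infinite set prescribed in advance.

\begin{lemma}\label{lem:fixed}
Let $S\subseteq T_\alpha$ be a set of pairwise incomparable nodes, and for each
$\s\in S$ let $P_\s$ be a set that fits $\s$. There is some
$x\in2^{\Leaves_\alpha}$ such that for all $\s\in S$,
\[
  T^x(\s)=1\iff x\in P_\s .
\]
\end{lemma}

\begin{proof}
By recursion on length, we assign a fitting set $P_\s$ to every node $\s$ that
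extends a node in $S$. Suppose that $P_\s$ is given and $\s$ is not a leaf.
Write the complement of $P_\s$ as a countable union of $\bPi^0_{<\rk(\s)}$
sets, and distribute these among the children of $\s$. Then for all $x$,
\begin{equation}\label{eq:sets}
  x\notin P_\s\iff(\exists k)\ x\in P_{\s\conc k}.
\end{equation}
For leaves $\s$ that do not extend a node in $S$, let $P_\s=\emptyset$.

Now define $x$ by recursion along the ordering of the leaves: let $x(\s)=1$ if
and only if $x\in P_\s$. Since $P_\s$ fits $\s$, the values of $x$ already
defined decide this. The desired equivalence then holds at the leaves. By
\eqref{eq:label}, \eqref{eq:sets} and induction on rank, it holds at every node
that extends a node in $S$.
\end{proof}

\subsection{The category quantifier}

For $s\in2^{<\w}$ let $[s]=\{y\in2^\Nat: s\prec y\}$. For
$D\subseteq\XXX_\alpha$ let $D_x=\{y:(x,y)\in D\}$, and let
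\[
  D^s=\{x\in 2^{\Leaves_\alpha}: D_x\text{ is comeagre in }[s]\}.
\]
A Borel set is nonmeagre in $[s]$ exactly when it is comeagre in $[t]$ for some
$t\succeq s$. So if the complement of $D$ is the union of Borel sets $E_j$
($j\in\Nat$), then
\begin{equation}\label{eq:category}
  x\notin D^s\iff(\exists j)(\exists t\succeq s)\ x\in E_j^t .
\end{equation}

\begin{lemma}\label{lem:category}
Let $D\subseteq\XXX_\alpha$ and $s\in2^{<\w}$.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item If $D$ is $\bPi^0_\beta$, then so is $D^s$.
  \item If $x\in D^s$ and $n\ge|s|$, then there is some $y\in[s]$ with
  $n\notin y$ such that $(x,y)$ and $(x,y\cup\{n\})$ are both in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $D$ depends on finitely many coordinates, then so does $D^s$. This is
the case $\beta=0$. For $\beta>0$, use induction and \eqref{eq:category}, with
the sets $E_j$ in $\bPi^0_{<\beta}$.

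(b) The map $y\mapsto y\mathbin{\triangle}\{n\}$ is a homeomorphism of $[s]$.
So for comeagrely many $y\in[s]$, both $y$ and $y\mathbin{\triangle}\{n\}$ are
in $D_x$. One of the two omits $n$.
\end{proof}

\section{The weak dichotomy}\label{sec:dichotomy}

\begin{definition}[\cite{GLTZ}]
The directed graph $K_\alpha$ on $\XXX_\alpha$ has an edge from $(x,y)$ to
$(x,y\cup\{n^x\})$ whenever $n^x<\w$ and $n^x\notin y$, and no other edges.
\end{definition}

A set is $\Sigma^0_\alpha(\Delta^1_1)$ if it is $\Sigma^0_\alpha(z)$ for some
$\Delta^1_1$ real $z$. In a computably presented Polish space, these sets form
a countable family which is closed under finite intersections. They are
therefore a basis for a topology, which we call the \emph{$\alpha$-topology}.

\begin{theorem}[{\cite[Theorem~3.2]{GLTZ}}]\label{thm:dichotomy}
Let $Y$ be a computably presented Polish space, zero-dimensional if $\alpha=1$.
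For a $\Sigma^1_1$ directed graph $G$ on $Y$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
  \item Some homomorphism $f\colon(\XXX_\alpha,K_\alpha)\to(Y,G)$ is continuous
  with respect to the $\alpha$-topologies of the two spaces.
  \item Some homomorphism $f\colon(\XXX_\alpha,K_\alpha)\to(Y,G)$ pulls every
  $\Sigma^0_\alpha(\Delta^1_1)$ set back to a $\bSigma^0_\alpha$ set.
  \item $G$ has no countable $\bSigma^0_\alpha$ colouring.
\end{enumerate}
\end{theorem}

The core of the theorem is the non-colourability of $K_\alpha$:

\begin{theorem}\label{thm:K}
If countably many $\bSigma^0_\alpha$ sets cover $\XXX_\alpha$, then one of them
contains both ends of an edge of $K_\alpha$.
\end{theorem}

To pass from boldface to lightface colourings we use the following general
fact. In \cite{LZ1} the sides of the resulting rectangles are stated to be both
$\Delta^1_1$ and $\bSigma^0_\alpha$; by Louveau's theorem \cite{Louveau}, such
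sets are $\Sigma^0_\alpha(\Delta^1_1)$.

\begin{theorem}[Lecomte, Zelen\'y {\cite[Theorem~2.3]{LZ1}}]\label{thm:effective}
Let $Y$ be a computably presented Polish space, and let $A_0,A_1\subseteq Y^2$
be disjoint $\Sigma^1_1$ sets. If some countable union of rectangles with
$\bSigma^0_\alpha$ sides contains $A_0$ and is disjoint from $A_1$, then the
same is true of some countable union of rectangles with
$\Sigma^0_\alpha(\Delta^1_1)$ sides.
\end{theorem}

We first derive the dichotomy, and then prove Theorem~\ref{thm:K}.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(1)$\Rightarrow$(2): every open set of the $\alpha$-topology is a countable
union of $\bSigma^0_\alpha$ sets.

(2)$\Rightarrow$(3): suppose that $(C_i)$ is a countable $\bSigma^0_\alpha$
colouring of $G$. Then $\bigcup_iC_i\times C_i$ contains the diagonal and is
disjoint from $G$. By Theorem~\ref{thm:effective}, the same holds for some
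$\bigcup_iU_i\times U'_i$, where the sets $U_i$ and $U_i'$ are
$\Sigma^0_\alpha(\Delta^1_1)$. The sets $U_i\cap U_i'$ are independent and
cover $Y$. Their preimages under $f$ contradict Theorem~\ref{thm:K}.

(3)$\Rightarrow$(1): the independent $\Sigma^0_\alpha(\Delta^1_1)$ sets do not
cover $Y$, as otherwise reduction would give a colouring. Let $p$ be a point
that lies in none of them. Let $V_0\supseteq V_1\supseteq\cdots$ be
$\Sigma^0_\alpha(\Delta^1_1)$ sets forming a neighbourhood basis at $p$ for the
$\alpha$-topology, and choose an edge $(a_{n,0},a_{n,1})\in G$ with both ends
in $V_n$. For $n\in\Nat$ and $i<2$ let
\[
  B_{n,i}=\{(x,y)\in\XXX_\alpha: n^x=n\text{ and }y(n)=i\}.
\]
This set is $\Delta^0_\alpha$, since it is determined by $y(n)$ and the labels
of finitely many children of the root. Let $f$ take the value $a_{n,i}$ on
$B_{n,i}$, and the value $p$ elsewhere. Every edge of $K_\alpha$ goes from some
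$B_{n,0}$ to $B_{n,1}$, so $f$ is a homomorphism.

Let $U\subseteq Y$ be open in the $\alpha$-topology. If $p\notin U$, then
$f^{-1}[U]$ is a union of sets $B_{n,i}$. If $p\in U$, then $V_n\subseteq U$
for all large $n$, so $f^{-1}[U]$ is the complement of a finite union of sets
$B_{n,i}$. In both cases $f^{-1}[U]$ is open in the $\alpha$-topology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By splitting the given sets, we may assume that $\XXX_\alpha=\bigcup_iD_i$ with
each $D_i$ in $\bPi^0_{<\alpha}$. By Lemma~\ref{lem:category}(a), the sets
$D_i^s$ (for $i\in\Nat$ and $s\in2^{<\w}$) are $\bPi^0_{<\alpha}$. Distribute
them among the children of the root, giving $D_i^s$ to a child $\seq{n(i,s)}$
with $n(i,s)\ge|s|$. By Lemma~\ref{lem:fixed}, there is some $x$ such that for
all $n$,
\[
  T^x(n)=1\iff n=n(i,s)\text{ for some $i$ and $s$ with }x\in D_i^s .
\]
The Borel sets $(D_i)_x$ cover $2^\Nat$, so by the Baire category theorem, one
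of them is comeagre in some $[s]$. Hence $n^x<\w$. Since $T^x(n^x)=1$, there
are $i$ and $s$ with $x\in D_i^s$ and $n^x=n(i,s)\ge|s|$.
Lemma~\ref{lem:category}(b), applied with $n=n^x$, gives an edge of $K_\alpha$
with both ends in $D_i$.
\end{proof}

\begin{remark}
It is noted in \cite{GLTZ} that the $\alpha$-topology can be replaced by the
one generated by the sets that are both $\Sigma^1_1$ and $\bPi^0_{<\alpha}$
(for $\alpha\ge2$). The proof above covers this version too. It only needs the
topology to have a countable basis of $\bSigma^0_\alpha$ sets, and to make all
$\Sigma^0_\alpha(\Delta^1_1)$ sets open.
\end{remark}

\section{Graphs with coding constraints}\label{sec:coding}

The graphs $L_\alpha$ and $H_\alpha$ of \cite{GLTZ} are defined on subsets of
$\XXX_\alpha$ in which $x$ must code initial segments of $y$. We treat them
together.

\subsection{Location rules}

Let $\alpha\ge3$, and write $\alpha_m=\rk(\seq{m})$. As in \cite{GLTZ}, we
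assume that the cofinal sequences were chosen so that $\alpha_m\ge1$ for all
$m$. For $m<n^x$, let $k^x(m)$ be the least $k$ with $T^x(m,k)=1$. Fix a dense
sequence $(M_k)$ in $2^\Nat$, and say that $k$ \emph{codes} a string $t$ if
$t\prec M_k$. Every string has infinitely many codes.

\begin{definition}
A \emph{location rule} $c$ assigns a natural number $c^x(m)\ge m$ to each
$x\in2^{\Leaves_\alpha}$ and each finite $m\le n^x$, in such a way that for all
$m$ and $l$, the set $\{x: m\le n^x\text{ and }c^x(m)=l\}$ is
$\bSigma^0_{\alpha_m}$.

Given such a rule, let $\YYY_c$ be the subspace of $\XXX_\alpha$ consisting of
the pairs $(x,y)$ such that $k^x(m)$ codes $y{\restriction}(c^x(m)+1)$ for all
$m<n^x$. The directed graph $H_c$ on $\YYY_c$ has an edge from $(x,y)$ to
$(x,y\cup\{l\})$ whenever both points are in $\YYY_c$, $n^x<\w$, and
$l=c^x(n^x)\notin y$.
\end{definition}

\begin{theorem}\label{thm:H}
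For every location rule $c$, the graph $H_c$ has no countable
$\bSigma^0_\alpha$ colouring.
\end{theorem}

\begin{corollary}[{\cite[Sections 4 and 5]{GLTZ}}]
For $\alpha\ge3$, the graph $L_\alpha$ has no countable $\bSigma^0_\alpha$
colouring. If $\alpha=\gamma+2$, then neither does $H_\alpha$.
\end{corollary}

\begin{proof}
The graph $L_\alpha$ is $H_c$ for the rule $c^x(m)=m$.

The graph $H_\alpha$ is $H_c$ for a function $c$ of the following form. To each
finite initial segment $s$ of an element of $2^{\Leaves_\alpha}$, the
construction in \cite{GLTZ} attaches a finite labelling $T^s_\gamma$ of nodes
of rank $<\gamma$, a number $n^s\le|s|$, and numbers $k^s(j)$ for $j<n^s$. Then
$c^x(m)$ is the least length of an $s$ such that
\[
  T^s_\gamma\subseteq T^x,\qquad m\le n^s,\qquad\text{and}\qquad
  k^s(j)=k^x(j)\text{ for all }j<m.
\]
(That such an $s$ exists is part of setting up the definition of $H_\alpha$.)
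Clearly $c^x(m)\ge m$. For fixed $s$ and $m$, the displayed condition implies
$m\le n^x$, and it depends on finitely many labels of nodes of rank at most
$\gamma$. There are finitely many $s$ of each length. So
$\{x: m\le n^x\text{ and }c^x(m)=l\}$ is a finite Boolean combination of
$\bSigma^0_\gamma$ sets. As $\alpha_m=\gamma+1$, $c$ is a location rule.
\end{proof}

\subsection{Non-colourability}

If $n^x=\w$, then at most one $y$ has $(x,y)\in\YYY_c$, so we cannot simply
apply the Baire category theorem over $x$. Instead, $x$ will code the
construction of a generic $y$. The construction gets stuck only by finding an
edge.

A \emph{requirement} is a set $R\subseteq2^{\Leaves_\alpha}\times2^{<\w}$,
where $2^{<\w}$ is discrete. It is \emph{dense} if for all $x$, every string
has an extension in the section $R_x$. A pair $(x,y)$ \emph{meets} $R$ if some
$t\prec y$ is in $R_x$. The next lemma is the usual forcing theorem for Cohen
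forcing, with $x$ as a parameter.

\begin{lemma}\label{lem:cohen}
Let $E\subseteq\XXX_\alpha$ be $\bPi^0_\beta$. There is a countable family of
dense $\bSigma^0_{\beta+1}$ requirements such that whenever $(x,y)$ meets them
all,
\[
  (x,y)\in E\iff(\exists t\prec y)\ x\in E^t .
\]
\end{lemma}

\begin{proof}
For clopen $E$, the empty family works. For $\beta>0$, write the complement of
$E$ as a union of $\bPi^0_{<\beta}$ sets $E_j$. Take the families given by
induction for the sets $E_j$, together with
\[
  R=\{(x,t): x\in E^t\text{ or }(\exists j)\ x\in E_j^t\}.
\]
This requirement is $\bSigma^0_{\beta+1}$ by Lemma~\ref{lem:category}(a), and
dense by \eqref{eq:category}. Suppose that $(x,y)$ meets all of these.

If $(x,y)\in E$, then by induction there are no $j$ and $t\prec y$ with
$x\in E_j^t$. As $(x,y)$ meets $R$, we have $x\in E^t$ for some $t\prec y$. If
$(x,y)\notin E$, then by induction $x\in E_j^t$ for some $j$ and $t\prec y$.
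Then $E_x$ is meagre in $[t]$, so it is not comeagre in $[s]$ for any
$s\prec y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Suppose that there is a colouring. Then $\YYY_c$ is covered by sets
$D_i\subseteq\XXX_\alpha$ such that each $D_i\cap\YYY_c$ is independent, and
$D_i$ is $\bPi^0_{\beta_i}$ for some $\beta_i$ with $1\le\beta_i<\alpha$. Write
the complement of $D_i$ as a union of $\bPi^0_{<\beta_i}$ sets $E_{i,j}$.
Consider the dense requirements given by Lemma~\ref{lem:cohen} for all the sets
$E_{i,j}$, together with the requirements
\[
  S_i=\{(x,t):(\exists j)\ x\in E_{i,j}^t\}.
\]
Each of them is $\bSigma^0_{\beta_i}$ for some $i$. Padding with the trivial
requirement $2^{\Leaves_\alpha}\times2^{<\w}$, we can list them as
$R_0,R_1,\dots$ so that $R_e$ is $\bSigma^0_{\alpha_e}$. We have:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If $s$ has no extension in $(R_e)_x$, then $x\in D_i^s$ for some $i$.
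  \item If $(x,y)$ meets every $R_e$, then $(x,y)$ is in no $D_i$.
\end{enumerate}
For (i), $R_e$ is not dense, so it is some $S_i$, and \eqref{eq:category}
applies. For (ii), meeting $S_i$ puts $(x,y)$ in some $E_{i,j}$, by
Lemma~\ref{lem:cohen}.

By recursion on $m$ we define partial functions $x\mapsto(s_m(x),e_m(x))$ into
$2^{<\w}\times\{0,\dots,m\}$. Here $s_m$ is the part of $y$ built so far, and
$e_m$ is the index of the next requirement. Let $s_0$ be the empty string, and
$e_0=0$. Suppose that $m\le n^x$ and that $(s,e)=(s_m(x),e_m(x))$ is defined.
The following pairs are \emph{eligible} for $x$ at step $m$:
\begin{itemize}
  \item if $|s|>c^x(m)$, only the pair $(s,e)$;
  \item if $|s|\le c^x(m)$, the pairs $(t,e+1)$ such that $t\succeq s$,
  $|t|>c^x(m)$, and some initial segment of $t$ is in $(R_e)_x$.
\end{itemize}
For all other $x$, no pair is eligible. Assume inductively that the fibres of
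$(s_m,e_m)$ are $\bSigma^0_{\alpha_m}$. Since $e\le m$ and $(\alpha_m)$ is
nondecreasing, each pair is eligible for a $\bSigma^0_{\alpha_m}$ set of points
$x$. By reduction, we can choose an eligible pair $(s_{m+1}(x),e_{m+1}(x))$
whenever one exists, so that the fibres of $(s_{m+1},e_{m+1})$ are
$\bSigma^0_{\alpha_m}$. If no pair is eligible, we leave it undefined.

For each $m$, split each of the sets $\{x: s_{m+1}(x)=t\}$ into countably many
$\bPi^0_{<\alpha_m}$ pieces. Distribute all of these pieces among the children
of $\seq{m}$, giving a piece for $t$ to a child $\seq{m,k}$ such that $k$ codes
$t$. Apply Lemma~\ref{lem:fixed} to the nodes of length~$2$. We obtain a point
$x$ such that for all $m$:
\begin{itemize}
  \item $T^x(m)=0$ if and only if $s_{m+1}(x)$ is defined; and
  \item if $T^x(m,k)=1$, then $k$ codes $s_{m+1}(x)$.
\end{itemize}
Fix this $x$, and drop it from the notation $s_m(x)$, $e_m(x)$. The strings
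$s_0\preceq s_1\preceq\cdots$ are defined for all finite $m\le n^x$. For
$m<n^x$, $k^x(m)$ codes $s_{m+1}$, and $|s_{m+1}|>c^x(m)$. Hence
$(x,y)\in\YYY_c$ for every $y$ that extends all of these strings.

Suppose that $n^x=m$ is finite. Then $s_{m+1}$ is undefined, so no pair is
eligible at step $m$. This means that $|s_m|\le c^x(m)$, and that $s_m$ has no
extension in $(R_{e_m})_x$. By (i), $x\in D_i^{s_m}$ for some $i$. Since
$\{x\}\times[s_m]\subseteq\YYY_c$, Lemma~\ref{lem:category}(b) with $n=c^x(m)$
gives an edge of $H_c$ within $D_i\cap\YYY_c$, a contradiction.

So $n^x=\w$. Since $|s_{m+1}|>c^x(m)\ge m$, the union $y=\bigcup_ms_m$ is
infinite. The second kind of step is therefore taken infinitely often, and
$(x,y)$ meets every $R_e$. By (ii), the point $(x,y)\in\YYY_c$ is in no $D_i$,
again a contradiction.
\end{proof}

\section{Questions}\label{sec:questions}

Question~8.1 of \cite{GLTZ} asks for a definition of $H_\alpha$ when $\alpha$
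is not of the form $\gamma+2$, and the authors point out that non-colourability
would then be a further obstacle. Theorem~\ref{thm:H} removes this obstacle for
any definition that is given by a location rule. It says nothing about
minimality, which suggests the following.

\begin{question}
For $\alpha\ge4$, is there a location rule $c$ such that $H_c$ maps by a
continuous homomorphism to every analytic directed graph on a Polish space that
has no countable $\bSigma^0_\alpha$ colouring?
\end{question}

\end{document}
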